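\documentclass[prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Saddle Points of Lennard-Jones Clusters with Almost Every Direction Unstable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Models for the number of saddle points of a cluster assume that the Hessian index has an upper limit. For $N$ Lennard-Jones atoms this limit has been taken to be $2N-4$, the index of the linear chain. Here we prove that the maximum index is instead $3N-o(N)$, which is asymptotically the largest value that the number of coordinates allows. Every fractional index between $2/3$ and $1$ is attained in the limit of large size, by a number of distinct saddles that grows faster than any power of $N$. The energy of these saddles is asymptotically linear in the index, with a slope of $715/691$ pair well depths. The structures consist of a dilute gas held in a cage of interlocking rings. The derivation is analytical and applies to the untruncated 12--6 potential.
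\end{abstract}
\maketitle

\section{Introduction}

Descriptions of clusters, liquids and glasses in terms of the potential energy surface (PES) go back to Goldstein \cite{Goldstein} and to Stillinger and Weber \cite{SW}, and were first concerned with minima and transition states. Attention later turned to stationary points of arbitrary Hessian index $I$, the number of negative eigenvalues \cite{Angelani,Broderix}. For Gaussian random surfaces the distribution of $I$ can be calculated \cite{BrayDean,ABC}. For atoms bound by a pair potential, most of what is known comes from numerical searches and approximate models.

Doye and Wales \cite{DW} catalogued the stationary points of every index for Lennard-Jones clusters, LJ$_N$, with $N\le 9$. They found a Gaussian distribution centred near $I=N-2$ and ending at $I_{\max}=2N-4$, and a mean energy that rises roughly linearly with $I$. They argued that the same cutoff applies at all sizes, because $N-1$ stable stretching modes are needed to hold a cluster together. The Gaussian was then explained as a binomial distribution over the remaining bending modes.

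A subsequent theory based on independent subsystems \cite{WD} gives the number of stationary points as
\begin{equation}\label{eq:binomial}
n_{\rm sp}(N,I)=\binom{\nu N}{I}e^{\alpha N},
\end{equation}
so that $I_{\max}=\nu N$, and the value $\nu=2$ has been adopted for clusters \cite{WD,DM}. Similar assumptions lead to a linear relation between energy and index \cite{Shell}. Rigorous work on LJ$_N$ includes the certification of minima and transition states for $N\le14$ \cite{MHW}, bounds on interatomic distances \cite{KW}, and the global minima for six and seven atoms \cite{Shen,Li}. We know of no proof of the cutoff at $2N-4$, and of no earlier counterexample.

Here we determine $I_{\max}$ to leading order. In reduced units the energy is
\begin{equation}
E=\sum_{i<j}V(|x_i-x_j|),\qquad V(r)=r^{-12}-2r^{-6},\qquad x_i\in\mathbb R^3 .
\end{equation}
Let $n_+$ and $n_0$ be the numbers of positive and zero eigenvalues of the $3N\times3N$ Hessian, so that $I=3N-n_+-n_0$. We prove the following.

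\medskip
\noindent{\bf Theorem.} {\it There are constants $C,c>0$ such that, for every sufficiently large $N$ and every integer $B$ with $CN^{34/35}\le B\le N-CN^{34/35}$, the cluster {\rm LJ}$_N$ has a stationary point with}
\begin{align}
n_+&=B,\label{eq:nplus}\\
n_0&\le CN^{34/35}(\log N)^{3/2},\label{eq:nzero}\\
\left|E+\tfrac{715}{691}B\right|&\le CN^{6/35}.\label{eq:energy}
\end{align}
{\it There are at least $\exp(cN^{4/7}\log N)$ such points, no two of which are related by an isometry and a permutation of the atoms.}
\medskip

Taking the smallest allowed $B$, and noting that $I\le 3N$, we obtain
\begin{equation}\label{eq:Imax}
I_{\max}=3N-O\!\left(N^{34/35}(\log N)^{3/2}\right).
\end{equation}

The idea is that well-separated atoms feel only the attractive tail of $V$. Maximizing their energy is then equivalent to minimizing the energy of a repulsive gas, and this problem has a solution if the gas is confined. A cage of linked rings confines it at the cost of one stable mode per ring atom, and the ring atoms can be a vanishing fraction of the total.

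In Section \ref{sect:rings} we examine a single ring. In Section \ref{sect:cage} we build the cage and obtain stationary points satisfying Eqs.~(\ref{eq:nplus}) and (\ref{eq:energy}). It is then necessary to show that few of the other eigenvalues vanish. This cannot be assumed, since the arrangement of the gas is unknown and numerically degenerate stationary points have been reported even for small clusters \cite{ChenMehta}. We derive a suitable matrix inequality in Section \ref{sect:cylinder} and use it to prove Eq.~(\ref{eq:nzero}) in Section \ref{sect:index}. We end by discussing the consequences for models of the saddle point distribution.

Throughout, $C$ and $c$ denote positive constants, independent of $N$ and $B$, whose values may change from line to line. Vectors carry the Euclidean norm and matrices the operator norm.

\section{Lennard-Jones Rings}
\label{sect:rings}

Consider a closed chain of $n$ atoms $x_j$, with $j$ taken modulo $n$, and bond vectors $e_j=x_{j+1}-x_j$. We label each pair of atoms by the shorter arc joining them and write
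\[
x_{j,d}=x_{j+d}-x_j,\qquad q_{j,d}=|x_{j,d}|^2,\qquad 1\le d\le n/2 .
\]
In sums over $(j,d)$, terms with $d=n/2$ carry weight $1/2$.

Regular polygons provide equilibria by symmetry, as in related molecular models \cite{GT}. For side $b$ the distances are $bc_d$, where $c_d=\sin(\pi d/n)/\sin(\pi/n)$ lies between $2d/\pi$ and $d$. The energy is $S_{12}b^{-12}-2S_6b^{-6}$, with $S_p=\sum_{j,d}c_d^{-p}$. Since $c_d^{-p}=d^{-p}[1+O(d^2/n^2)]$, we have $S_p=n\zeta(p)+O(1/n)$. The optimal side $b_n=(S_{12}/S_6)^{1/6}$ and the corresponding energy $E_n=-S_6^2/S_{12}$ therefore satisfy
\begin{equation}\label{eq:polygon}
b_n=b_*+O(n^{-2}),\qquad
E_n=-\frac{\zeta(6)^2}{\zeta(12)}\,n+O(1/n)=-\frac{715}{691}\,n+O(1/n),
\end{equation}
where $b_*=[\zeta(12)/\zeta(6)]^{1/6}\approx0.997$.

To separate bending from stretching we write
\begin{equation}\label{eq:coords}
e_j=(b_n+s_j)u_j-m(s),\qquad m(s)=\frac1n\sum_k s_ku_k .
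\end{equation}
The {\it shape} $u$ consists of $n$ unit vectors that sum to zero, and the {\it stretch} $s$ lies in $\mathbb R^n$. Together with the centroid, these variables fix the ring. The regular shapes are $u_j^0=p_1\cos(2\pi j/n)+p_2\sin(2\pi j/n)$ with $p_1,p_2$ orthonormal. We call $u$ {\it round} if $\max_j|u_j-u_j^0|\le\gamma$ for some regular shape.

In this section $u$ is round and $|s|\le\gamma$, and $o(1)$ refers to the limit $n\to\infty$, $\gamma\to0$. Then $|x_{j,d}|=b_nc_d[1+O(\gamma)]$, so that
\begin{equation}\label{eq:chord}
|x_{j,d}|\ge d/2\ \ \text{for all }d,\qquad q_{j,d}\ge2\ \ \text{for }d\ge2 .
\end{equation}

Eq.~(\ref{eq:coords}) defines local coordinates. The $u_j$ are not all parallel, so the shapes form a manifold of dimension $2n-3$, and $(u,s)$ has the required $3n-3$ components. If a variation leaves every $e_j$ unchanged, then $(b_n+s_j)\delta u_j+u_j\delta s_j$ equals a vector $w$ independent of $j$. Projecting normal to $u_j$ and using $w\cdot\sum_j\delta u_j=0$ gives $\sum_j|w\times u_j|^2/(b_n+s_j)=0$. Hence $w=0$ and the variation vanishes.

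We first show that bending a regular polygon lowers its energy. Set $s=0$ and $f(q)=-V(\sqrt q)$, and define
\[
X(u)=E_n-E(u,0)=\sum_{j,\,d\ge2}\left[f(q_{j,d})-f(q^0_d)\right],\qquad q_d^0=b_n^2c_d^2 .
\]
For $q\ge2$ we have $f'<0$ and $18q^{-5}\le f''\le24q^{-5}$. Put $\Delta_{j,d}=q_{j,d}-q_d^0$. Because $q_{j,d}$ and $q_d^0$ are at most $d^2$, Taylor's theorem gives
\begin{equation}\label{eq:taylor}
X\ge\sum_{j,\,d\ge2}\left[f'(q_d^0)\Delta_{j,d}+9d^{-10}\Delta_{j,d}^2\right].
\end{equation}

The linear terms are controlled by L\"uk\H{o}'s chord inequality \cite{Luko}, which also underlies the minimization of knot energies by circles \cite{Abrams}. We recall a proof. Expand $u_j=\sum_k\hat u_ke^{2\pi ijk/n}$ over $-n/2<k\le n/2$, so that $\hat u_0=0$ and $\sum_k|\hat u_k|^2=1$. With $J_d(t)=\sin(dt)/\sin t$,
\begin{equation}\label{eq:luko}
\sum_j\Delta_{j,d}=-nb_n^2\sum_{k\ne0}|\hat u_k|^2\left[J_d(\pi/n)^2-J_d(\pi k/n)^2\right]\le0 .
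\end{equation}
Each bracket is non-negative because $J_d$ decreases to zero on $[0,\pi/d]$, while on $[\pi/d,\pi/2]$ we have $|J_d|\le1/\sin(\pi/d)\le J_d(\pi/2d)\le J_d(\pi/n)$.

It follows that $X\ge0$, and that
\begin{equation}\label{eq:delta}
\Big(\sum_j\Delta_{j,d}^2\Big)^{1/2}\le Cd^5X^{1/2}.
\end{equation}
If we keep only the linear term with $d=2$, and use $q_{j,2}=b_n^2(4-|u_{j+1}-u_j|^2)$, we also obtain
\begin{equation}\label{eq:bend}
\sum_j|u_{j+1}-u_j|^2\le C(1/n+X),\qquad \sum_{|k|\ge2}k^2|\hat u_k|^2\le CnX .
\end{equation}
By the Cauchy--Schwarz inequality, $u_j$ is then uniformly within $C(nX)^{1/2}$ of its first harmonic, $p_1'\cos(2\pi j/n)+p_2'\sin(2\pi j/n)$. Since $|u_j|=1$ for all $j$, the vectors $p_1',p_2'$ are orthonormal to the same accuracy when $nX$ is small. Thus, for some regular shape,
\begin{equation}\label{eq:round}
\max_j|u_j-u_j^0|\le C(nX)^{1/2}.
\end{equation}

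Next we show that the energy is convex in the stretch. A change $t$ in $s$ alters the bonds linearly, by $\delta e_j=t_ju_j-m(t)$. The positive semidefinite matrix $G_{jk}=u_j\cdot u_k/n$ has norm $1/2+o(1)$, and $u_j\cdot\delta e_j=[(1-G)t]_j$. Therefore
\[
A\equiv\sum_j|\delta e_j|^2=t\cdot(1-G)t\ge[\tfrac12-o(1)]|t|^2,\qquad
\sum_j(u_j\cdot\delta e_j)^2\ge[\tfrac12-o(1)]A .
\]
As $V''(b_*)>72$ and $V'(b_*)/b_*>-1$, the bonds contribute at least $[35-o(1)]A$ to the second derivative of $E$.

For $r\ge1$ the Hessian of $V(|x|)$ has norm at most $84r^{-8}$. Moreover $\sum_j|\delta x_{j,d}|^2\le d^2A$. By Eq.~(\ref{eq:chord}) and dominated convergence, the pairs with $d\ge2$ contribute at most $\{84b_*^{-8}[\zeta(6)-1]+o(1)\}A\le2A$ in magnitude. Hence, as a quadratic form,
\begin{equation}\label{eq:convex}
\nabla_s^2E\ge15 .
\end{equation}
We note also that, with the centroid fixed, no atom moves further than $\sum_j|\delta e_j|\le n^{1/2}|t|$.

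Finally we need to bound the force on the stretch coordinates:
\begin{equation}\label{eq:grad}
|\nabla_sE(u,0)|\le CX^{1/2}.
\end{equation}
The first variation is $\sum_kt_kF_k\cdot u_k-m(t)\cdot\sum_kF_k$, where $F_k=-2\sum f'(q_{j,d})x_{j,d}$ and the sum runs over the arcs containing bond $k$. Since $\sum_jx_{j,d}=0$,
\[
\sum_kF_k=-2\sum_{j,d}d\,[f'(q_{j,d})-f'(q_d^0)]\,x_{j,d}.
\]
The bracket is bounded by $Cd^{-10}|\Delta_{j,d}|$, so Eq.~(\ref{eq:delta}) gives $|\sum_kF_k|\le C(nX)^{1/2}$. This suffices for the second term, because $|m(t)|\le n^{-1/2}|t|$.

For the first term, note that on the regular polygon the numbers $F_k\cdot u_k$ are equal and sum to $dE/db=0$, so they vanish. To compare a general shape with the polygon we use
\[
2b_n\,x_{j,d}\cdot u_k=|x_{j+d}-x_k|^2-|x_{j+d}-x_{k+1}|^2+|x_j-x_{k+1}|^2-|x_j-x_k|^2 ,
\]
in which every pair spans at most $d$ bonds. Fix $d$ and the offset $k-j$. By Eq.~(\ref{eq:delta}), the sequence $f'(q_{j,d})\,x_{j,d}\cdot u_k$, indexed by $k$, differs from its value on the polygon by a vector of norm at most $Cd^{-3}X^{1/2}$. There are $d$ offsets, and $\sum_dd^{-2}$ converges, which proves Eq.~(\ref{eq:grad}).

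\section{A Gas in a Cage of Rings}
\label{sect:cage}

Let $\theta$ be a small constant, to be fixed below, and put $T=\lceil(N/\theta)^{1/35}\rceil$. Until $\theta$ is fixed, all constants are independent of it. The scales of the construction are listed in Table \ref{table:scales}. We place $B$ atoms in rings and leave $M=N-B$ as gas. A suitable constant in the theorem ensures that $M\ge\theta^{-2}T^{34}$ and that $B$ exceeds any required multiple of $T^{34}$.

\begin{table}[h]
\caption{\label{table:scales}Scales used in the construction, for $N\approx\theta T^{35}$.}
\begin{ruledtabular}
\begin{tabular}{ll}
mesh size of the cage & $\ell=T^{14}$\\
width of the cage & $W=T^{22}$\\
length of the cage & $L=T^{26}$\\
atoms in a large ring & $T^{34}$ to $2T^{34}$\\
energy tolerance & $\eta=T^{-35}$\\
roundness tolerance & $\gamma=T^{-1/4}$
\end{tabular}
\end{ruledtabular}
\end{table}

We begin with a trial arrangement of circles, measuring lengths in units of $\ell$. Centre a {\it vertex circle} of radius $1/10$, with normal $(1,1,1)$, on each point of $\mathbb Z^3$. On each lattice edge place an {\it edge circle} that has this edge as a diameter. For edges along $x$, $y$ and $z$, take its plane parallel to $xy$, $yz$ and $zx$, respectively. Each edge circle crosses the discs of the two end vertices once, and so links their circles.

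Now shrink the edge circles slightly about their centres, and translate the three families by three much smaller generic vectors. The circles become disjoint and the links are preserved. By periodicity, any two circles are at least a distance $c$ apart. The trial arrangement has three parts.

(a) The {\it cage} consists of the circles for the vertices and edges on the surface of the box $[0,T^8]^2\times[0,T^{12}]$. We add spurs, namely the circles for the vertex $(-1,0,z)$ and the edge joining it to $(0,0,z)$, at the heights $z=0,T^8,2T^8,\dots,T^{12}$.

(b) Each spur carries a {\it hanger}, which is a horizontal circle of radius $T^8$ centred at $(-1-T^8,0,z)$. It links the vertex circle at the tip of the spur.

(c) The {\it large circles} have radii of order $T^{20}$ and centres on the negative $x$ axis. The first, the {\it backbone}, lies in the plane $y=0$ and passes through $(-1-T^8,0,0)$. Over the height of the box it departs from a vertical line by $O(T^4)$, so it links every hanger. Any others continue away from the box, alternately in the planes $z=0$ and $y=0$. Successive diameters on the $x$ axis overlap by a quarter of the smallest of these radii, so successive circles are linked.

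The backbone will keep the cage straight, and the other large circles allow $B$ to be varied.

We return to the original units and replace each circle by a concentric regular polygon of side $b_n$, changing its radius by at most $O(T)$. The cage has $O(T^{20})$ rings of $O(\ell)$ atoms, so the cage and hangers together use $O(T^{34})$ atoms. We choose the number and sizes of the large rings, within the range in Table \ref{table:scales}, to bring the total to exactly $B$. The gas is placed on a cubic grid of spacing $c(W^2L/N)^{1/3}\ge c\theta^{-1/3}\ell^{5/6}$, inside the box and at least $W/4$ from its surface.

Let $\psi$ stand for the shapes and centroids of all the rings together with the gas positions, and let $s\in\mathbb R^B$ collect the stretches. With $E_0$ the sum of the polygon energies $E_n$, define
\begin{equation}\label{eq:U}
U(\psi)=E_0-E(\psi,0)=\sum_{\rm rings}X+{\sum}'f(r^2).
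\end{equation}
The prime denotes pairs of atoms that do not belong to the same ring. For $r\ge1$ we have $r^{-6}\le f(r^2)\le2r^{-6}$.

In the trial configuration every $X$ vanishes. Each lattice cell holds at most $C\ell$ ring atoms, so an atom of the cage or of a hanger has an interaction of at most $C\ell^{-5}$ with all other rings. A gas atom has an interaction of at most $C\theta^2\ell^{-5}$ with the rest of the gas. The remaining primed pairs are at least $cW$ apart and contribute $O(N^2W^{-6})=O(T^{-62})$. Thus
\begin{equation}\label{eq:trial}
U(\psi_{\rm trial})\le C(T^{34}+\theta^2M)\ell^{-5}\le C_1\theta^2M\ell^{-5}.
\end{equation}

We now let the structure deform while keeping its links, as is done when repulsive energies are minimized within a knot type \cite{Fukuhara}. To say what lies inside a deformed cage, divide each lattice square on the surface of the box into two triangles. Map each vertex to the centroid of its vertex ring, and extend the map linearly over the triangles. The image is a closed surface $\mathcal S$, possibly with self-intersections. A point off $\mathcal S$ is {\it enclosed} if $\mathcal S$ has non-zero winding number about it. Enclosed points lie in the convex hull of $\mathcal S$.

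Let $\Omega$ be the set of $\psi$, modulo translation, for which the configuration with $s=0$ satisfies four conditions:
\begin{enumerate}
\item[(i)] every ring is round, and every primed distance is at least 2;
\item[(ii)] $U\le\eta$;
\item[(iii)] every pair of rings has the same linking number as in the trial configuration;
\item[(iv)] every gas atom is enclosed or lies on $\mathcal S$.
\end{enumerate}
Bonds are shorter than 1, so by (i) different polygons are disjoint and their linking numbers are locally constant. These conditions therefore define a closed set. If two rings are linked, each must meet the convex hull of the other, and so $\Omega$ is also bounded. Hence $\Omega$ is compact. It contains $\psi_{\rm trial}$ for small $\theta$, since $M\ell^{-5}\le\theta\eta$.

On $\Omega$ every term in Eq.~(\ref{eq:U}) is non-negative, so $\sum X\le\eta$ and $\sum'r^{-6}\le\eta$. Primed distances are then at least $\eta^{-1/6}$. By Eq.~(\ref{eq:round}) every shape is within $CT^{-1/2}\ll\gamma$ of a regular one. Condition (i) is thus satisfied strictly throughout $\Omega$.

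The links also prevent holes from opening in the cage. Adjacent vertex rings stay within $C\ell$ of each other, so every point of $\mathcal S$ is within $C\ell$ of all the atoms of some vertex ring. As this ring has at least $c\ell$ atoms,
\begin{equation}\label{eq:wall}
\sum_{j\in{\rm rings}}|x-x_j|^{-6}\ge c_1\ell^{-5}\qquad\text{for all }x\in\mathcal S .
\end{equation}
Define a length $a$ by $a^{-6}=4C_1\theta^2\ell^{-5}$. We now fix $\theta$ so small that $300a^{-6}<c_1\ell^{-5}$ and $Na^{-6}<\eta$. Then $a$ is a constant multiple of $T^{35/3}$.

The next step is to eliminate the stretches by a saddle point reduction \cite{Amann}. Let $\psi\in\Omega$ and $|s|\le\sigma\equiv T^{-69/4}$. Atoms move by at most $CT^{17}\sigma=o(1)$ from their positions at $s=0$, so every primed term changes by a factor $1+o(1)$. The primed pairs contribute at most $CT^{34}\sum'r^{-8}\le CT^{34}\eta^{4/3}=o(1)$ to $\nabla_s^2E$. They contribute at most $CT^{17}\eta^{7/6}\le\eta^{1/2}$ to $\nabla_sE$. Eqs.~(\ref{eq:convex}) and (\ref{eq:grad}) therefore give, for the whole cluster,
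\[
\nabla_s^2E\ge10,\qquad|\nabla_sE(\psi,0)|\le C\eta^{1/2}\ll\sigma .
\]
Hence $E(\psi,\cdot)$ has a unique minimum in this ball, at an interior point $s(\psi)$ that depends smoothly on $\psi$. We define
\[
\widetilde U(\psi)=E_0-E(\psi,s(\psi))\ge U(\psi).
\]
In the trial configuration the internal energy of each ring is smallest at $s=0$, so $\widetilde U(\psi_{\rm trial})\le2U(\psi_{\rm trial})$.

Let $\psi^*$ minimize $\widetilde U$ on $\Omega$. Eq.~(\ref{eq:trial}) gives
\begin{equation}\label{eq:Ustar}
0\le U(\psi^*)\le\widetilde U(\psi^*)\le\tfrac12Ma^{-6}<\eta ,
\end{equation}
so (ii) is satisfied strictly at $\psi^*$.

To deal with (iv), put $\phi_i=\sum_{j\ne i}|x_i-x_j|^{-6}$ for each gas atom $i$, where the sum includes the ring atoms and is evaluated at $(\psi^*,0)$. We claim that
\begin{equation}\label{eq:phi}
\phi_i\le300a^{-6}\qquad\text{for every gas atom.}
\end{equation}
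Since $\sum_i\phi_i\le2U$, some gas atom $g$ has $\phi_g\le a^{-6}$. All other atoms are at least $a$ from it. Choose a point $x'$ at distance $a/2$ from $x_g$. On the segment from $x_g$ to $x'$ we have $\sum_{j\ne g}|x-x_j|^{-6}\le64a^{-6}$. By Eq.~(\ref{eq:wall}) the segment avoids $\mathcal S$, so $x'$ is enclosed. With atom $g$ included, the sum at $x'$ is at most $128a^{-6}$.

Suppose that an atom $i$ violates Eq.~(\ref{eq:phi}), and move it to $x'$. For every $|s|\le\sigma$, its contribution to $-E$ falls from more than $[300-o(1)]a^{-6}$ to at most $[256+o(1)]a^{-6}$. The new configuration lies in $\Omega$ and has a smaller $\widetilde U$, which is impossible. This proves Eq.~(\ref{eq:phi}), and Eq.~(\ref{eq:wall}) then shows that no gas atom lies on $\mathcal S$.

Thus $\psi^*$ is an interior minimum of $\widetilde U$, and $(\psi^*,s(\psi^*))$ is a stationary point of the full PES. In the coordinates $(\psi,s)$, the $B\times B$ stretch block of the Hessian is positive definite. Its Schur complement is $-\nabla^2\widetilde U(\psi^*)$, which is negative semidefinite. The signature at a stationary point does not depend on the coordinates, so $n_+=B$, which is Eq.~(\ref{eq:nplus}). The energy is $E_0-\widetilde U(\psi^*)$. Eq.~(\ref{eq:energy}) follows from Eqs.~(\ref{eq:polygon}) and (\ref{eq:Ustar}), because $\sum_{\rm rings}1/n=O(T^6)$.

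To count these points, we give each vertex ring any one of $T$ consecutive sizes and adjust the large rings to keep $B$ fixed. The radii of the vertex rings change by $O(T)\ll\ell$, so the links and all the estimates are unaffected. There are at least $T^{cT^{20}}$ such choices.

The rings can be recovered from a stationary point by joining atoms closer than $3/2$, and the cage rings are recognized by their size. Two choices can therefore give equivalent structures only if they are related by an automorphism of the graph of links between cage rings. This graph is connected and has bounded degree and $O(T^{20})$ nodes. Following a spanning tree shows that it has at most $C^{T^{20}}$ automorphisms. The number of distinct structures is thus at least $\exp(cT^{20}\log T)$, as the theorem requires.

\section{Dilute Atoms in a Cylinder}
\label{sect:cylinder}

The Hessian block coupling two different atoms is $h(x_i-x_j)$, where
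\begin{equation}\label{eq:h}
h(x)=-\nabla\nabla V(|x|)=\frac{Q_1(x)}{(x\cdot x)^5}+\frac{Q_2(x)}{(x\cdot x)^8}
\end{equation}
and $Q_1,Q_2$ are matrices of homogeneous quadratic polynomials. We now show that this form limits the number of very small eigenvalues for any elongated dilute arrangement.

Let $N^{1/4}\le a\le W_1\le L_1\le N$. Consider $M\le N$ points that are at least $a/3$ apart, within $L_1$ of the origin, and within $W_1/2$ of the $z$ axis. Let $H$ have off-diagonal blocks $h(x_i-x_j)$ and arbitrary diagonal blocks of norm at most $Ca^{-8}$. Suppose that, for some integer $p\ge1$, every vector $v$ in a $k$-dimensional subspace of $\mathbb R^{3M}$ satisfies
\begin{equation}\label{eq:moments}
\sum_j\chi(x_j)v_j=0\quad\text{for all polynomials $\chi$ of degree less than $p$},
\end{equation}
and
\begin{equation}\label{eq:small}
|Hv|\le N^C2^{-p}|v| .
\end{equation}
We shall prove that, for large $N$,
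\begin{equation}\label{eq:pk}
pk\le CN(W_1/a)(\log N)^2 .
\end{equation}

The method is to deform $H$ analytically until its diagonal dominates. The deformed kernel is modelled on Faddeev's Green function \cite{Faddeev}. The strategy is related to Thomas's exclusion of flat bands in crystals \cite{Thomas}, and to the use of logarithms of determinants by Craig and Simon \cite{CS}. No periodicity is required.

Write $x=(\xi,z)$, with $\rho=|\xi|$ and $r=|x|$. For complex $\kappa$ define
\begin{equation}\label{eq:R}
R_\kappa(x)=\frac1{2\pi i}\oint d\lambda\;h(\xi,\lambda)\int_0^\kappa e^{t(\lambda-z)}\,dt ,
\end{equation}
where the contour surrounds the poles $\lambda=\pm i(\xi\cdot\xi)^{1/2}$. This function is entire in $\kappa$ and $x$. The inner integral equals $[1-e^{\kappa(\lambda-z)}]/(z-\lambda)$, and $h(\xi,\lambda)$ vanishes as $\lambda\to\infty$. For a contour that leaves $z$ outside, Cauchy's formula therefore gives
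\begin{equation}\label{eq:g}
g_\kappa(x)\equiv e^{\kappa z}\left[h(x)-R_\kappa(x)\right]=\frac1{2\pi i}\oint\frac{e^{\kappa\lambda}h(\xi,\lambda)}{z-\lambda}\,d\lambda .
\end{equation}

Let $H(\kappa)$ have blocks $H_{ij}-R_\kappa(x_i-x_j)$, including those with $i=j$, and let $D(\kappa)=\det H(\kappa)$. Multiplying block $(i,j)$ by $e^{\kappa(z_i-z_j)}$ is a similarity transformation. It yields a matrix $\widehat H(\kappa)$ with the same determinant and with off-diagonal blocks $g_\kappa(x_i-x_j)$. We put $\kappa_1=\Lambda(\log N)/a$, where $\Lambda$ is a large constant, so that $1/L_1<\kappa_1\ll1$. We estimate the entire function $D$ at three radii.

First let $|\kappa|=1/L_1$. The contour $|\lambda|=6L_1$ in Eq.~(\ref{eq:R}) shows that $\|R_\kappa(x)\|\le C$ for complex $x$ with $|x|\le3L_1$. Thus $y\mapsto R_\kappa(x_i-y)$ is holomorphic and bounded for $|y|\le2L_1$. By Cauchy's estimate, it differs from its Taylor polynomial of degree $p-1$ by at most $C2^{-p}$ for $|y|\le L_1$. The polynomial part is removed by Eq.~(\ref{eq:moments}), so $|H(\kappa)v|\le N^C2^{-p}|v|$ on our subspace. Also $\|H(\kappa)\|\le CN$. Hadamard's determinant inequality, in an orthonormal basis adapted to the subspace, gives
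\begin{equation}\label{eq:inner}
\log|D(\kappa)|\le-pk\log2+CN\log N\qquad(|\kappa|=1/L_1).
\end{equation}

Second, let $|\kappa|=2\kappa_1$. All the differences $x_i-x_j$ have $\rho\le W_1$, so we may use the contour $|\lambda|=2W_1$. We apply Eq.~(\ref{eq:g}) when $|z|\ge4W_1$ and Eq.~(\ref{eq:R}) otherwise. In both cases the block of $\widehat H(\kappa)$ has norm at most $Ce^{10|\kappa|W_1}$. Hence
\begin{equation}\label{eq:outer}
\log|D(\kappa)|\le CN(W_1/a)\log N\qquad(|\kappa|=2\kappa_1).
\end{equation}
This bound depends on the width of the cylinder but not on its length, which is why the cage must be long and straight.

Third, let $\kappa=\kappa_1$. On the axis $h(0,\lambda)$ is the sum of $12\lambda^{-8}\,{\rm diag}(-1,-1,7)$ and a term proportional to $\lambda^{-14}$, so
\[
R_\kappa(0)=\frac{12\kappa^8}{8!}\,{\rm diag}(-1,-1,7)+O(\kappa^{14}).
\]
Since $a^{-8}=o(\kappa^8)$, every diagonal block of $\widehat H(\kappa)$ has smallest singular value at least $c\kappa^8$.

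The off-diagonal blocks have $\kappa r\ge8$, and satisfy
\begin{equation}\label{eq:decay}
\|g_\kappa(x)\|\le\frac{C\kappa^7}{r(1+\kappa\rho)^3}.
\end{equation}
To see this when $\kappa\rho\ge2$, take circles of radius $1/\kappa$ about $\pm i\rho$ in Eq.~(\ref{eq:g}). On these circles $|\rho^2+\lambda^2|\ge\rho/\kappa$, so $\|h\|\le C\kappa^5\rho^{-3}$ by Eq.~(\ref{eq:h}), while $|e^{\kappa\lambda}|\le e$ and $|z-\lambda|\ge r/2$. When $\kappa\rho<2$, take $|\lambda|=3/\kappa$ instead. Then $\|h\|\le C\kappa^8$, $|e^{\kappa\lambda}|\le e^3$ and $|z-\lambda|\ge3r/8$.

To sum Eq.~(\ref{eq:decay}) over the points, divide space into vertical prisms of square cross-section with side $a/6$. Points in the same prism differ in height by at least $a/6$, so each prism contributes at most $C(\log N)/a$ to $\sum1/r$. Since $\kappa a\ge1$, the maxima of $(1+\kappa\rho)^{-3}$ over the prisms have a bounded sum. Every row and column sum of the norms of the off-diagonal blocks is therefore at most $C\kappa^8/\Lambda$, with $C$ independent of $\Lambda$. The same bound holds for the norm of the off-diagonal part. For large $\Lambda$ the diagonal dominates, all singular values of $\widehat H(\kappa_1)$ exceed $c\kappa_1^8$, and
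\begin{equation}\label{eq:middle}
\log|D(\kappa_1)|\ge-CN\log N .
\end{equation}

By the three-circles theorem, $\log\max_{|\kappa|=t}|D(\kappa)|$ is a convex function of $\log t$. In interpolating to $t=\kappa_1$, the inner circle has weight $\tau=\log2/\log(2\kappa_1L_1)\ge c/\log N$. Eqs.~(\ref{eq:inner}), (\ref{eq:outer}) and (\ref{eq:middle}) then give $\tau pk\le CN(W_1/a)\log N$, which proves Eq.~(\ref{eq:pk}).

\section{Hessian Index of the Caged Gas}
\label{sect:index}

We now return to any one of the stationary points of Section \ref{sect:cage}, and first check that its gas lies in a cylinder. Each vertex on the surface of the box is joined to a spur by $O(T^8)$ edges, and the backbone meets the convex hull of every hanger. Each vertex of $\mathcal S$ is therefore within $CW$ of some backbone atom. The diameter of $\mathcal S$ is at most $CL$, so by Eq.~(\ref{eq:chord}) these backbone atoms lie on an arc of at most $CL$ bonds.

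By Eq.~(\ref{eq:bend}) and the Cauchy--Schwarz inequality, the bond direction varies along this arc by at most $C(L/T^{34})^{1/2}=CT^{-4}$. The arc thus stays within $CLT^{-4}=CW$ of a straight line. So does the convex hull of $\mathcal S$, which contains the gas. In suitable Cartesian coordinates we may take $W_1=CW$ and $L_1=CL$.

Eq.~(\ref{eq:phi}) shows that the gas atoms are at least $a/3$ apart, and that their diagonal Hessian blocks have norm at most $C\phi_i^{4/3}\le Ca^{-8}$. Section \ref{sect:cylinder} therefore applies to the principal submatrix $H$ of the Hessian that belongs to the gas.

Next we show that the large rings have few soft modes. On these rings Eq.~(\ref{eq:bend}) gives $|u_{j+1}-u_j|\le CT^{-17}$, and $e_j=b_*u_j+O(T^{-17})$. Attach an orthonormal frame to each atom, with one axis along $u_j$. Obtain a second axis by orthogonalizing the normal of a nearby regular shape against $u_j$. Successive frames then differ by $O(T^{-17})$.

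In these frames the contribution of a pair $d\le T$ bonds apart differs by $O(d^{-7}T^{-17})$ from that in a straight chain of spacing $b_*$. Pairs with $d>T$ contribute a matrix of norm $O(T^{-7})$, and the primed pairs one of norm $O(\eta^{4/3})$. The principal submatrix for all the large rings is therefore within $O(T^{-7})$ of a direct sum of circulant matrices. For a ring of $n$ atoms their eigenvalues are
\[
\mu_\parallel(\omega)=4\sum_{d\ge1}V''(db_*)\sin^2\frac{d\omega}2,\qquad
\mu_\perp(\omega)=4\sum_{d\ge1}\frac{V'(db_*)}{db_*}\sin^2\frac{d\omega}2 ,
\]
the second occurring twice, where $\omega$ runs over the multiples of $2\pi/n$ in $(-\pi,\pi]$.

We have $\sin^2(d\omega/2)\le d^2\sin^2(\omega/2)$. The constants used for Eq.~(\ref{eq:convex}) then give $\mu_\parallel\ge c\omega^2$. The equilibrium condition $\sum_dd\,V'(db_*)=0$ gives
\[
\mu_\perp=-4\sum_{d\ge2}\frac{V'(db_*)}{db_*}\left(d^2\sin^2\frac\omega2-\sin^2\frac{d\omega}2\right)\le-c\omega^4 ,
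\]
since every term in the sum is non-negative and the bracket for $d=2$ is $4\sin^4(\omega/2)$. Only wave numbers with $|\omega|\le C/T$ can give eigenvalues of magnitude at most $2T^{-4}$. By Weyl's inequality, the submatrix for the large rings has $O(N/T)=O(T^{34})$ eigenvalues in $[-T^{-4},T^{-4}]$.

Call an atom of a large ring {\it remote} if it is at least $10L_1$ from the origin. There are at most $T$ large rings, and by Eq.~(\ref{eq:chord}) each has $O(L)$ atoms that are not remote. Including the cage and the hangers, only $O(T^{34})$ ring atoms are not remote. Let $P$ be the principal submatrix for the remote atoms. By eigenvalue interlacing, $P$ also has $O(T^{34})$ eigenvalues in $[-T^{-4},T^{-4}]$.

Now consider the null vectors of the full Hessian that vanish on the non-remote ring atoms and are orthogonal to the corresponding soft eigenvectors of $P$. They form a space of dimension
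\begin{equation}\label{eq:k1}
k_1\ge n_0-CT^{34}.
\end{equation}
Let $v$ and $w$ be the gas and remote components of such a vector, and let $K$ be the block coupling them. Then
\begin{equation}\label{eq:null}
Hv+Kw=0,\qquad K^{\sf T}v+Pw=0 .
\end{equation}
The second equation gives $|w|\le T^4|K^{\sf T}v|$. In particular $v$ determines the null vector, so the gas components also form a space of dimension $k_1$.

We may suppose that $k_1\ge6$. Choose $p=\lfloor(k_1/6)^{1/3}\rfloor$ and impose Eq.~(\ref{eq:moments}). This amounts to at most $3p^3\le k_1/2$ linear conditions, and leaves a subspace of dimension $k\ge k_1/2$.

For a remote atom at $x$, and complex $y$ with $|y|\le2L_1$, we have $|(x-y)\cdot(x-y)|\ge|x|^2/2$. Thus $y\mapsto h(x-y)$ is holomorphic and bounded on this ball. The Taylor estimate used for Eq.~(\ref{eq:inner}) gives $|K^{\sf T}v|\le CN2^{-p}|v|$ on our subspace. Since $\|K\|\le CN$, Eq.~(\ref{eq:null}) now yields $|Hv|\le N^C2^{-p}|v|$, which is Eq.~(\ref{eq:small}).

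We can therefore apply Eq.~(\ref{eq:pk}), with $W_1/a=O(T^{31/3})$, to obtain
\[
k_1^{4/3}\le Cpk\le CT^{35}\,T^{31/3}(\log N)^2=CT^{136/3}(\log N)^2 .
\]
Hence $k_1\le CT^{34}(\log N)^{3/2}$. Together with Eq.~(\ref{eq:k1}) this gives Eq.~(\ref{eq:nzero}), and completes the proof of the theorem.

\section{Discussion}

The argument for $I_{\max}=2N-4$ in Ref.~\onlinecite{DW} supposes that the atoms at a stationary point form a connected network of nearest-neighbour contacts. Stationarity requires only that the forces balance. In our structures each gas atom is at least $cN^{1/3}$ from every other atom and is pulled equally in all directions, while the rings bear the resulting load. These are exact stationary points at finite separations, and a complete catalogue of the zeros of $\nabla E$ must include them. They do depend on the tail of the potential, so the result does not extend to truncated interactions. Nor does it settle the maximum index among structures that are connected by contacts.

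The theorem also constrains Eq.~(\ref{eq:binomial}). Let $i=I/(3N-6)$ be the fractional index. Choosing $B/N\to3(1-i)$ gives saddles with any limiting value of $i$ in $[2/3,1]$, whereas for $\nu=2$ the model has none with $i>2/3$ in this limit. The only value of $\nu$ consistent with Eq.~(\ref{eq:Imax}) is 3. That value would put the peak at $3N/2$, well above the position near $N$ found for small clusters. Either the peak moves as the size increases, or a single binomial does not describe the whole distribution. The second possibility is compatible with a Gaussian form near the peak, about which our construction gives no information.

Eliminating $B$ between Eqs.~(\ref{eq:nplus})--(\ref{eq:energy}) gives
\begin{equation}
E=-\frac{715}{691}\,(3N-I)+O\!\left(N^{34/35}(\log N)^{3/2}\right).
\end{equation}
This linear relation holds without any assumption of independent subsystems. Its origin is that transferring an atom from a ring to the gas removes one stable mode and costs the binding energy per atom of an infinite chain. At the upper end the energy per atom tends to zero. The relation describes the family constructed here, and need not give the average over all saddles of a given index.

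Some quantitative questions remain. The construction needs very large clusters, and we have not estimated the size at which the index first exceeds $2N-4$. There is thus no conflict with the numerical data for $N\le9$. The exponent $34/35$ has not been optimized. Our lower bound on the number of saddles is a stretched exponential, and we have not shown that the number is exponential in $N$ when $i>2/3$.

\section{Conclusions}

We have shown that the maximum Hessian index of a stationary point of LJ$_N$ is asymptotic to $3N$, rather than $2N$. The number of stable modes can be as small as $O(N^{34/35})$, and can be prescribed exactly over almost the whole range from zero to $N$. The resulting saddles fill the interval of fractional indices between $2/3$ and $1$, and their energy is asymptotically linear in the index. A model that aims to count all the stationary points of large Lennard-Jones clusters must allow for this upper third of the range.

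\end{document}
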